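\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Covering Prime Fields by Products of Differences,\\ at and below the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hart, Iosevich, and Solymosi proved that the product of $k$ copies of $A-A$ is all of $\F_q$ once $\abs A\ge C_kq^{1/2+1/(2k)}$. Subfields rule out any such statement at $\abs A=q^{1/2}$. We show that in prime fields the square root is not a barrier. For every $c>0$ and all large primes $p$, a bounded number of factors suffices when $\abs A\ge c\sqrt p$. More generally, $O(1+p/\abs A^2)$ factors suffice whenever $\abs A\ge Cp^{2/5}$. We also prove that five factors suffice when $\abs A\ge C\sqrt p$, and that
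\[
\abs A\ge Cp^{13/20}(\log p)^{1/10}
\quad\Longrightarrow\quad
(A-A)(A-A)(A-A)=\F_p,
\]
which goes below the exponent $2/3$ for three factors. The central estimate is a moment bound, with no logarithmic loss, for multiplicative character sums over $A-A$. It is deduced from Lewko's incidence theorem.
\end{abstract}

\section{Introduction}

Given a subset $A$ of a finite field $\F_q$ and an integer $k\ge1$, put
\[
\Pi_k(A)=\{(a_1-b_1)\cdots(a_k-b_k):a_i,b_i\in A\}.
\]
The sum--product phenomenon of Bourgain, Katz, and Tao \cite{BKT} suggests that these sets grow quickly with $k$ unless a subfield intervenes. The strongest form that such growth can take is the equality $\Pi_k(A)=\F_q$. This paper asks how large $A$ must be, and how many factors are needed, for that equality to hold.

Hart, Iosevich, and Solymosi \cite[Theorem~1.4]{HIS} used Kloosterman sums to show that
\begin{equation}\label{eq:HIS}
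\abs A\ge C_kq^{\frac12+\frac1{2k}}
\quad\Longrightarrow\quad
\Pi_k(A)=\F_q.
\end{equation}
For $k=2,3,4,5$ the exponents are $3/4$, $2/3$, $5/8$ and $3/5$. They conjectured that two factors already suffice at the exponent $1/2+\varepsilon$. Balog \cite{Balog} later made the excess over $1/2$ decay exponentially in $k$. In both results the number of factors is unbounded as the exponent approaches $1/2$, and neither applies when $\abs A\le\sqrt q$. Over general fields the second restriction cannot be removed, since $A$ may be a subfield of order $\sqrt q$.

Much of the later work concerns two factors and the weaker conclusion $\abs{\Pi_2(A)}\gg q$. Murphy and Petridis \cite{MP} obtained it below the exponent $2/3$ in every finite field, and Zhi \cite{Zhi} lowered their exponent to $2/3-1/1689$. Murphy and Petridis also found sets of size $q^{2/3}$ for which $\Pi_2(A)$ misses about half of the field. So the conjecture of \cite{HIS} is false in the presence of subfields. In prime fields the exponent for a positive proportion was reduced to $3/5$ in \cite{MPRRS}. Lewko \cite{Lewko} and, independently, Miao and Xie \cite{MiaoXie} then proved a Szemer\'edi--Trotter theorem over $\F_p$. Building on it, Pham, Shen, Tran, and Xue \cite{PSTX} proved a distance theorem which gives $\abs{\Pi_2(A)}\gg p$ for $\abs A\ge\sqrt{p\log 2p}$.

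Below $\sqrt p$ there is a further obstacle: the nonzero differences might all lie in one coset of a proper subgroup of $\F_p^\ast$. For the subgroup of squares this is the clique problem for Paley graphs. Hanson and Petridis \cite{HP} improved the square-root bound by a constant factor, and the recent preprint \cite{Paley} reaches $O(p^{2/5})$. Once this obstacle is removed, \emph{some} product of differences covers the field. Size considerations alone, however, bound the number of factors only by $O(p/\abs A)$.

We prove that boundedly many factors suffice at any constant multiple of $\sqrt p$, and we improve \eqref{eq:HIS} in prime fields for every $k\ge3$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $p$ be a prime, let $A\subseteq\F_p$, and put $n=\abs A$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $n\ge Cp^{2/5}$, then $\Pi_k(A)=\F_p$ for every $k\ge C(1+p/n^2)$.
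\item If $n\ge C\sqrt p$, then $\Pi_5(A)=\F_p$.
\item If $n\ge C\sqrt{p\log p}$, then $\Pi_4(A)=\F_p$.
\item If $n\ge Cp^{13/20}(\log p)^{1/10}$, then $\Pi_3(A)=\F_p$.
\end{enumerate}
In particular, for each $0<c\le1$ and all sufficiently large $p$, the condition $n\ge c\sqrt p$ implies $\Pi_k(A)=\F_p$ with $k\ll c^{-2}$.
\end{theorem}

Part (iii) is close to what the energy estimates of \cite{Lewko,PSTX} give directly. We include it because its proof is also needed for (iv). Parts (i) and (ii) require an estimate with no logarithmic loss. For a multiplicative character $\chi$ of $\F_p$, with $\chi(0)=0$, write
\[
S(\chi)=\frac1{n^2}\sum_{a,b\in A}\chi(a-b).
\]
The classical bound $\abs{S(\chi)}\le\sqrt p/n$ for nonprincipal $\chi$ says nothing when $n\le\sqrt p$. The next theorem shows that, when $n\asymp\sqrt p$, only boundedly many characters can make $S(\chi)$ large.

\begin{theorem}\label{thm:moment}
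For every prime $p$ and every $A\subseteq\F_p$ with $n=\abs A\ge2$,
\begin{equation}\label{eq:moment}
\sum_{\chi}\abs{S(\chi)}^{9/2}\ll 1+\frac p{n^2}.
\end{equation}
Consequently $O(\delta^{-9/2}(1+p/n^2))$ characters satisfy $\abs{S(\chi)}\ge\delta$, and
\begin{equation}\label{eq:three}
\abs{\Pi_3(A)\setminus\{0\}}\gg\min\{n^2,p\}.
\end{equation}
\end{theorem}

Three is the least number of factors for which \eqref{eq:three} holds. Indeed, if $A$ is an interval, then $\abs{\Pi_2(A)}=o(n^2)$ by the multiplication table theorem of Erd\H os \cite{Erdos}. For the same reason the exponent $9/2$ in \eqref{eq:moment} cannot be replaced by $4$.

Three things are not proved here. Our results are for prime fields only. We do not improve the exponent $3/4$ for covering with two factors. Finally, the number of factors in Theorem~\ref{thm:main}(i) grows as $n/\sqrt p\to0$, although one expects a bounded number to suffice whenever $n\ge p^{\varepsilon}$.

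The proof starts from the distribution of the ratio $(a-b)/(c-d)$, whose multiplicative Fourier transform is $\abs S^2$. Lewko's theorem bounds this distribution in weak $L^2$. Passing to $L^2$ costs a logarithm, but passing to $L^r$ with $r<2$ costs nothing, and the Hausdorff--Young inequality then gives \eqref{eq:moment}. In this way information about quotients becomes information about products. For part (i) we combine \eqref{eq:three} with Kneser's theorem and the exclusion of proper subgroups. The exponent $2/5$ in that last step is due to \cite{Paley}; we include a complete proof of the form that we need. For part (iv) we expand the counting function in hyper-Kloosterman sums. Instead of bounding these individually, as in \cite{HIS}, we find cancellation among them by Karatsuba's method. Xi \cite{Xi} has applied that method to bilinear forms in such sums over arbitrary sets.

Section~\ref{sec:prelim} lists the external results and proves the incidence estimate. Section~\ref{sec:structure} treats the moments of $S$, the cubic sum, and the subgroup alternative. Both theorems are deduced in Section~\ref{sec:proof}.

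\section{Preliminaries and incidence estimates}\label{sec:prelim}

Implied constants are absolute. Throughout, $A\subseteq\F_p$ has $n\ge2$ elements, and
\[
\kappa=\frac{\sqrt p}{n},\qquad Q=\frac pn,\qquad e_p(x)=e^{2\pi ix/p}.
\]
The principal character is $\chi_0$, so that $S(\chi_0)=1-1/n\ge1/2$. We write $\E$ for the average over $\F_p^\ast$. For $f:\F_p^\ast\to\mathbb C$ put $\widehat f(\chi)=\E f\chi$. The Hausdorff--Young inequality states that
\begin{equation}\label{eq:HY}
\Bigl(\sum_\chi\abs{\widehat f(\chi)}^{r'}\Bigr)^{1/r'}\le\bigl(\E\abs f^r\bigr)^{1/r}
\qquad\Bigl(1<r\le2,\ \frac1r+\frac1{r'}=1\Bigr).
\end{equation}
We use three further results from the literature.

\begin{lemma}[Lewko {\cite[Theorem~1]{Lewko}}]\label{lem:lewko}
The number of incidences between $m$ points and $l$ lines in $\F_p^2$ is at most
\[
3(ml)^{2/3}+m+l+\frac{ml}p.
\]
\end{lemma}

For $m\in\F_p^\ast$ define the normalised hyper-Kloosterman sum
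\[
K(m)=\frac1p\sum_{x_1x_2x_3=m}e_p(x_1+x_2+x_3).
\]

\begin{lemma}[Correlations of Kloosterman sums]\label{lem:kloosterman}
We have $\abs{K(m)}\le3$. If $w_1,w_2,w_3,w_4\in\F_p^\ast$, then
\[
\sum_{m\in\F_p^\ast}K(w_1m)K(w_2m)\overline{K(w_3m)K(w_4m)}\ll\sqrt p,
\]
unless $w_1,w_2,-w_3,-w_4$ can be divided into two pairs, each with sum zero.
\end{lemma}

\begin{proof}
The first bound is Deligne's. The second is a special case of the estimate of Fouvry, Kowalski, and Michel for products of hyper-Kloosterman sums of odd rank \cite[Section~3]{FKM}, which rests on the monodromy theorem of Katz \cite{Katz}. Since $\overline{K(m)}=K(-m)$, the summand is the product of $K(wm)$ over the list $w=w_1,w_2,-w_3,-w_4$. Their estimate applies unless, for every $w$, the multiplicities of $w$ and $-w$ in the list are congruent modulo $3$. For a list of length four, this forces the stated pairing.
\end{proof}

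\begin{lemma}[Consequence of Kneser's theorem]\label{lem:kneser}
Let $X\subseteq\F_p^\ast$ be nonempty and not contained in a coset of a proper subgroup. If $j\ge2(p-1)/\abs X$, then the $j$-fold product set $X^j$ equals $\F_p^\ast$.
\end{lemma}

\begin{proof}
Let $H$ be the stabiliser of $X^j$. Kneser's theorem \cite{Kneser} gives $\abs{X^j}\ge j\abs{XH}-(j-1)\abs H$. If $H$ were proper, we would have $\abs{XH}\ge2\abs H$. This would give $\abs{X^j}>j\abs X/2\ge p-1$, which is impossible.
\end{proof}

For $\xi\in\F_p^\ast$ let
\[
N(\xi)=\#\{(a,b,c,d)\in A^4:a-b=\xi(c-d)\ne0\}.
\]
Sums of this quantity over a set of dilates are central in \cite{MP,Zhi}. In prime fields Lemma~\ref{lem:lewko} controls them by the usual argument with rich lines.

\begin{lemma}[Energy of dilates]\label{lem:dilates}
For every $X\subseteq\F_p^\ast$,
\begin{equation}\label{eq:dilates}
\sum_{\xi\in X}N(\xi)\ll\frac{n^4\abs X}p+n^3\abs X^{1/2}.
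\end{equation}
\end{lemma}

\begin{proof}
The left side is at most $n^4$, so we may assume $1\le\abs X\le n^2$. For a line $\ell$ put $i(\ell)=\abs{\ell\cap(A\times A)}\le n$. Then $N(\xi)$ is the sum of $i(\ell)(i(\ell)-1)$ over the lines of slope $\xi$.

Suppose $2(1+n^2/p)\le h\le n$, and let $l$ be the number of lines with $i(\ell)\ge h$. Lemma~\ref{lem:lewko} gives $hl\le6(n^2l)^{2/3}+2n^2$. Hence
\begin{equation}\label{eq:rich}
l\ll\frac{n^4}{h^3}+\frac{n^2}h\ll\frac{n^4}{h^3}.
\end{equation}
Put $\Delta=2(1+n^2/p)+n\abs X^{-1/2}$. The values $i(\ell)$ for a fixed slope add up to $n^2$. So the lines with slope in $X$ and $i(\ell)\le\Delta$ contribute at most $\Delta n^2\abs X$. Applying \eqref{eq:rich} with $h=\Delta,2\Delta,4\Delta,\dots$, we see that the other lines contribute $O(n^4/\Delta)$. Since $\abs X\le n^2$, we have $n\abs X^{-1/2}\le\Delta\ll n^2/p+n\abs X^{-1/2}$, and \eqref{eq:dilates} follows.
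\end{proof}

\section{Multiplicative structure of the difference set}\label{sec:structure}

Let $\mu_k(\lambda)$ be the probability that $(a_1-b_1)\cdots(a_k-b_k)=\lambda$, when the $a_i$ and $b_i$ are chosen independently and uniformly from $A$. By orthogonality,
\begin{equation}\label{eq:count}
(p-1)\mu_k(\lambda)=\sum_\chi S(\chi)^k\,\overline\chi(\lambda)\qquad(\lambda\ne0).
\end{equation}
Put $\nu(u)=n^{-2}\bigl|\sum_{a\in A}e_p(ua)\bigr|^2$. Then $0\le\nu\le1$ and $\sum_u\nu(u)=Q$, and we have $\mu_1(x)=p^{-1}\sum_u\nu(u)e_p(ux)$. Let $\tau(\chi)=\sum_x\chi(x)e_p(x)$ be the Gauss sum. It follows that
\begin{equation}\label{eq:gauss}
S(\chi)=\frac{\tau(\chi)}p\sum_{u\ne0}\nu(u)\overline\chi(u),
\qquad \abs{S(\chi)}\le\kappa\qquad(\chi\ne\chi_0).
\end{equation}

\subsection*{Moments of the character sums}

\begin{proposition}[Two moment bounds]\label{prop:moments}
We have
\begin{equation}\label{eq:M1}
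\sum_\chi\abs{S(\chi)}^{9/2}\ll1+\kappa^2.
\end{equation}
If $\kappa\le1$, then also
\begin{equation}\label{eq:M2}
\sum_{\chi\ne\chi_0}\abs{S(\chi)}^4\ll\kappa^2\log p.
\end{equation}
\end{proposition}

\begin{proof}
Put $f(\xi)=(p-1)N(\xi)/n^4$. Then
\[
0\le f\le p,\qquad \E f\le1,\qquad \widehat f(\chi)=\abs{S(\chi)}^2.
\]
For $y>0$ let $\sigma(y)$ be the proportion of $\xi\in\F_p^\ast$ with $f(\xi)>y$. Applying Lemma~\ref{lem:dilates} to the set of these $\xi$ gives
\[
y\,\sigma(y)\le C_0\bigl(\sigma(y)+\kappa\,\sigma(y)^{1/2}\bigr)
\]
with an absolute constant $C_0\ge1$. Therefore
\begin{equation}\label{eq:weak}
\sigma(y)\ll\frac{\kappa^2}{y^2}\qquad(y\ge2C_0).
\end{equation}

Take $Y=2C_0(1+\kappa^2)$. We use $\E f\le1$ where $f\le Y$, and \eqref{eq:weak} on the dyadic ranges above $Y$. This gives
\[
\E f^{9/5}\ll Y^{4/5}+\sum_{j\ge0}\kappa^2(2^jY)^{-1/5}\ll Y^{4/5}.
\]
Now \eqref{eq:HY}, with $r=9/5$ and $r'=9/4$, bounds the left side of \eqref{eq:M1} by $(\E f^{9/5})^{5/4}\ll Y$.

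Next suppose $\kappa\le1$. The equation $a-\xi c=b-\xi d$ has $N(\xi)+n^2$ solutions in $A$, and by Cauchy--Schwarz it has at least $n^4/p$. Hence
\[
f\ge f_0:=(p-1)\Bigl(\frac1p-\frac1{n^2}\Bigr)\ge0.
\]
The function $g=f-f_0$ therefore satisfies $0\le g\le f$ and $\E g\le1/p+\kappa^2\le2\kappa^2$. It has the same Fourier coefficients as $f$ at nonprincipal characters. By Parseval's identity, and \eqref{eq:weak} on $O(\log p)$ dyadic ranges,
\[
\sum_{\chi\ne\chi_0}\abs{S(\chi)}^4\le\E g^2\le2C_0\,\E g+\E f^2\1_{\{f>2C_0\}}\ll\kappa^2\log p.
\qedhere
\]
\end{proof}

\subsection*{The cubic sum}

For three factors we keep the signs in \eqref{eq:count}.

\begin{proposition}[Cancellation in the cubic sum]\label{prop:cubic}
If $n\ge\sqrt p$ and $\lambda\in\F_p^\ast$, then
\[
\Bigl|\sum_{\chi\ne\chi_0}S(\chi)^3\,\overline\chi(\lambda)\Bigr|
\ll(\log p)^{1/4}\Bigl(\frac{p^{5/4}}{n^2}+\frac{p^{13/8}}{n^{5/2}}\Bigr).
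\]
\end{proposition}

\begin{proof}
All variables in this proof run over $\F_p^\ast$, and all norms are taken with counting measure. Orthogonality and $\tau(\chi_0)=-1$ give
\[
\sum_{\chi\ne\chi_0}\tau(\chi)^3\,\overline\chi(m)=p(p-1)K(m)+1.
\]
By \eqref{eq:gauss}, the sum to be estimated is therefore at most $\abs T/p+n^{-3}$ in modulus, where
\[
T=\sum_m\alpha(m)G(m),\qquad
\alpha(m)=\sum_{uv=m}\nu(u)\nu(v),\qquad
G(m)=\sum_w\nu(w)K(\lambda mw).
\]

Clearly $\norm\alpha_1\le Q^2$. We have $\abs{\tau(\chi)}=\sqrt p$ for $\chi\ne\chi_0$, and also $p\kappa^2=Q^2\le p$. So Parseval's identity, \eqref{eq:gauss} and \eqref{eq:M2} give
\[
\norm\alpha_2^2\le\frac1{p-1}\Bigl(Q^4+p^2\sum_{\chi\ne\chi_0}\abs{S(\chi)}^4\Bigr)\ll Q^2\log p.
\]
Thus
\begin{equation}\label{eq:alpha}
\norm\alpha_{4/3}\le\norm\alpha_1^{1/2}\norm\alpha_2^{1/2}\ll Q^{3/2}(\log p)^{1/4}.
\end{equation}

Now expand $\norm G_4^4$ as a sum over quadruples $(w_1,\dots,w_4)$ with weight $\nu(w_1)\cdots\nu(w_4)$. Since $\nu\le1$, the quadruples excluded in Lemma~\ref{lem:kloosterman} have total weight at most $3Q^2$. For each of them the sum over $m$ is $O(p)$. The other quadruples have total weight at most $Q^4$, and for each of them the sum over $m$ is $O(\sqrt p)$. Hence
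\begin{equation}\label{eq:G}
\norm G_4^4\ll pQ^2+\sqrt p\,Q^4.
\end{equation}
H\"older's inequality, \eqref{eq:alpha} and \eqref{eq:G} yield
\[
\abs T\ll(\log p)^{1/4}\bigl(p^{1/4}Q^2+p^{1/8}Q^{5/2}\bigr).
\]
Substituting $Q=p/n$ finishes the proof.
\end{proof}

\subsection*{The subgroup alternative}

It remains to show that the nonzero differences of a large set cannot lie in a coset of a proper subgroup. We claim no novelty for the statement below. The exponent $2/5$, and the idea of working on the grid $B\times B$, come from \cite{Paley}. The argument belongs to the Stepanov method, as does that of \cite{HP}, and its Wronskian count is of the kind used in \cite{GK}.

\begin{proposition}[Differences with a constant power]\label{prop:subgroup}
Let $p$ be sufficiently large, let $t$ be an integer with $(p-1)/4\le t\le(p-1)/2$, and let $\rho\in\F_p^\ast$. There are no sets $A_0,B\subseteq\F_p$, each of size $s=\lceil5p^{2/5}\rceil$, such that
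\begin{equation}\label{eq:power}
(a-b)^t=\rho\qquad(a\in A_0,\ b\in B).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such sets exist; note that they are disjoint. Put
\[
M=\lfloor s/4\rfloor,\qquad d=\lfloor4p/M\rfloor,\qquad L=\lfloor(M+d)/s\rfloor,\qquad
\Lambda(v)=\prod_{a\in A_0}(v-a).
\]
As $p\to\infty$ we have $d\sim16p/s$ and $L\sim16p/s^2$. So $M$, $d$ and $L$ have orders $p^{2/5}$, $p^{3/5}$ and $p^{1/5}$. Several integers and binomial coefficients below are nonzero in $\F_p$ for this reason.

\medskip
\noindent\emph{An auxiliary identity.}
We first find a nonzero $P\in\F_p[v,u,w]$, with $\deg_vP<M$ and $\deg_uP,\deg_wP\le d$, such that
\begin{equation}\label{eq:identity}
\sum_{a\in A_0}\frac{P(a,u,w)}{\Lambda'(a)}(a-u)^t(a-w)^{t+M}=0\qquad\text{in }\F_p[u,w].
\end{equation}
For $0\le i,j\le d$ put $U_{i,j}=(x-u)^{t+i}(x-w)^{t+M+j}$. Let $V_{i,j}\subseteq\F_p[u,w]$ be the span of the coefficients of $U_{i,j}$, regarded as a polynomial in $x$. Then $\dim V_{i,j}\le2p$. Expanding $P(a,u,w)$ in powers of $a-u$ and $a-w$, we see that the left side of \eqref{eq:identity} always lies in $V=\sum_{i,j}V_{i,j}$.

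For $0\le i<d$ and $1\le j\le d$ we have
\[
\partial_xU_{i+1,j}=(t+i+1)U_{i,j}+(t+M+j)U_{i+1,j-1}.
\]
Since $t+i+1\ne0$ in $\F_p$, this gives $V_{i,j}\subseteq V_{i+1,j}+V_{i+1,j-1}$. Repeating this step shows that $V$ is the sum of the $2d+1$ spaces $V_{i,j}$ with $i=d$ or $j=0$. Therefore
\[
\dim V<4p(d+1)<M(d+1)^2.
\]
The right side is the number of coefficients of $P$, so a nonzero solution of \eqref{eq:identity} exists.

\medskip
\noindent\emph{A point of low multiplicity.}
Write $P=(v-u)^IP_1$, where $0\le I<M$ and $P_1(v,v,w)\ne0$. The polynomial $P_1(v,v,w)$ has degree at most $M+d$ in $v$. So it vanishes to order at most $L$ at $v=b_1$ for some $b_1\in B$. Translating both sets and all three variables, we may assume $b_1=0$. Then $a^t=\rho$ for all $a\in A_0$, and $\Lambda(0)\ne0$. Write
\[
P_1=\sum_{i,j}c_{i,j}(w)v^iu^j,\qquad e=\min\{i+j:c_{i,j}\ne0\}.
\]
Then $e\le L$ and $\deg c_{i,j}\le d$. We shall obtain a contradiction by proving that $c_{i,e-i}=0$ for all $i$.

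\medskip
\noindent\emph{Expansion at the grid.}
Fix $b\in B\setminus\{0\}$ and work over the ring $R_b=\F_p[w]/(w-b)^{M+1}$. Define
\[
G_b(v)=\sum_{i=0}^M\binom{t+M}i(b-w)^i(v-b)^{M-i}\in R_b[v].
\]
For $a\in A_0$, the binomial theorem and \eqref{eq:power} give
\[
(a-w)^{t+M}=\rho\,G_b(a),\qquad
(a-u)^{t+I}=\rho\sum_{m\ge0}\binom{t+I}m(-u)^ma^{I-m}.
\]
Thus \eqref{eq:identity} becomes
\begin{equation}\label{eq:expanded}
\sum_{m\ge0}\binom{t+I}m(-u)^m\sum_{a\in A_0}\frac{P_1(a,u,w)G_b(a)a^{I-m}}{\Lambda'(a)}=0
\qquad\text{in }R_b[u].
\end{equation}
The rational function $P_1G_bv^{I-m}/\Lambda$ has degree at most $2M-1-s\le-2$ in $v$. Its residues at the points of $A_0\cup\{0\}$ therefore add up to zero. So the inner sum in \eqref{eq:expanded} is minus the residue at $v=0$. Put
\[
\frac{G_b(v)}{\Lambda(v)}=\sum_{l\ge0}g_{b,l}v^l\in R_b[[v]],\qquad
\beta_r=(-1)^{I+1+r}\binom{t+I}{I+1+r}.
\]
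The term $c_{i,j}g_{b,l}v^{i+l}u^j$ contributes to the residue only when $m=I+1+i+l$. Hence
\[
\sum_{i,j,l}\beta_{i+l}\,c_{i,j}(w)\,g_{b,l}\,u^{I+1+i+j+l}=0.
\]
For $0\le h\le e$, the coefficient of $u^{I+1+e+h}$ gives
\begin{equation}\label{eq:relation}
\sum_{l=0}^hF_{h,l}(w)\,g_{b,l}=0\quad\text{in }R_b,\qquad
\text{where}\quad F_{h,l}=\sum_{i+j=e+h-l}\beta_{i+l}\,c_{i,j}.
\end{equation}
The polynomials $F_{h,l}$ have degree at most $d$ and do not depend on $b$.

\medskip
\noindent\emph{The Wronskian.}
We claim that $F_{h,h}=0$ for $0\le h\le e$. In $R_b[[v]]$ we have $G_b(v)=(v-w)^{t+M}(v-b)^{-t}$, and $w$ is a unit of $R_b$. Define $\theta_r$ by
\[
\frac{(1-v/w)^{t+M}}{\Lambda(v)}=\sum_{r\ge0}\theta_rv^r.
\]
Then $\theta_r$ is a polynomial of degree at most $r$ in $1/w$, and $\theta_0=1/\Lambda(0)$. Up to a unit of $R_b$ that does not depend on $l$,
\[
g_{b,l}=\sum_{r=0}^l\theta_{l-r}\binom{t+r-1}rb^{-r}.
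\]
Consider the polynomial
\[
\Phi(w,z)=w^h\sum_{l=0}^hF_{h,l}(w)\sum_{r=0}^l\theta_{l-r}\binom{t+r-1}rz^r\in\F_p[w,z].
\]
It satisfies $\deg_w\Phi\le d+L$ and $\deg_z\Phi\le L$. Its coefficient of $z^h$ is a nonzero constant multiple of $w^hF_{h,h}$. By \eqref{eq:relation}, $(w-b)^{M+1}$ divides $\Phi(w,1/b)$ for every $b\in B\setminus\{0\}$.

Suppose $\Phi\ne0$. Let $W\subseteq\F_p[w]$ be the span of its coefficients with respect to $z$, so that $1\le\dim W\le L+1$. Let $\Omega$ be the Wronskian of a basis of $W$; a change of basis multiplies it by a nonzero constant. We may choose a basis whose degrees are distinct, and these degrees are less than $p$. The leading coefficient of $\Omega$ is then a nonzero multiple of a Vandermonde determinant. So $\Omega\ne0$, and $\deg\Omega\le(L+1)(d+L)$.

For all but at most $L$ values of $b\in B\setminus\{0\}$, the polynomial $\Phi(w,1/b)$ is a nonzero element of $W$. Taking it as a basis element, we see that $\Omega$ vanishes to order at least $M+1-L$ at $b$. Consequently
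\[
(s-1-L)(M+1-L)\le(L+1)(d+L).
\]
The left side is asymptotic to $s^2/4$ and the right side to $256p^2/s^3$. For large $p$ this contradicts $s^5\ge3125p^2$. Hence $\Phi=0$, and the claim follows.

\medskip
\noindent\emph{A Hankel determinant.}
We have shown that
\begin{equation}\label{eq:hankel}
\sum_{i=0}^e\beta_{i+h}\,c_{i,e-i}=0\qquad(0\le h\le e).
\end{equation}
For $0\le i,h\le e$ we have $\beta_h\ne0$ and $\beta_{i+h}=\beta_h\phi_i(h)$, where
\[
\phi_i(Z)=\prod_{r=0}^{i-1}\frac{Z+r+1-t}{Z+r+I+2}.
\]
For $i\ge1$ the function $\phi_i$ has a pole at $Z=-(I+i+1)$, because its numerator there is $\pm(t+I+1)\cdots(t+I+i)\ne0$. None of $\phi_0,\dots,\phi_{i-1}$ has a pole at that point. So $\phi_0,\dots,\phi_e$ are linearly independent. Over their common denominator they have numerators of degree at most $e$. A nontrivial linear combination therefore cannot vanish at the $e+1$ points $0,1,\dots,e$. Thus the matrix $(\beta_{i+h})$ is invertible, and \eqref{eq:hankel} gives $c_{i,e-i}=0$ for all $i$. This contradicts the definition of $e$.
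\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
The bound \eqref{eq:moment} is \eqref{eq:M1}, and the count of characters with $\abs{S(\chi)}\ge\delta$ follows at once. Since $\abs S\le1$, Parseval's identity and \eqref{eq:M1} give
\[
\sum_{\lambda\ne0}\mu_3(\lambda)^2=\frac1{p-1}\sum_\chi\abs{S(\chi)}^6\ll\frac{1+\kappa^2}p.
\]
On the other hand, $\sum_{\lambda\ne0}\mu_3(\lambda)=(1-1/n)^3\ge1/8$. By Cauchy--Schwarz,
\[
\abs{\Pi_3(A)\setminus\{0\}}\gg\frac p{1+\kappa^2}\gg\min\{n^2,p\}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n\le p$, taking $C$ large forces $p$ to be large in each part. We always have $0\in\Pi_k(A)$. Also, $\Pi_k(A)=\F_p$ implies $\Pi_{k+1}(A)=\F_p$.

We begin with (i). Suppose that all nonzero differences of $A$ lie in a coset $\gamma H$ of a proper subgroup $H$ of $\F_p^\ast$. Let $t$ be the largest multiple of $\abs H$ not exceeding $(p-1)/2$, so that $t\ge(p-1)/4$. If $C\ge12$, then $A$ contains disjoint subsets $A_0$ and $B$ of size $\lceil5p^{2/5}\rceil$. They satisfy \eqref{eq:power} with $\rho=\gamma^t$, contrary to Proposition~\ref{prop:subgroup}. So no such coset exists.

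The set $X=\Pi_3(A)\setminus\{0\}$ contains a dilate of $(A-A)\setminus\{0\}$. Hence it too lies in no coset of a proper subgroup. By \eqref{eq:three},
\[
j:=\Bigl\lceil\frac{2(p-1)}{\abs X}\Bigr\rceil\ll1+\frac p{n^2}.
\]
Lemma~\ref{lem:kneser} gives $X^j=\F_p^\ast$, and so $\Pi_{3j}(A)=\F_p$. This proves (i). The final assertion of the theorem follows because $c\sqrt p\ge Cp^{2/5}$ for large $p$.

For the other parts, \eqref{eq:count} and $S(\chi_0)\ge1/2$ show that it is enough to prove
\begin{equation}\label{eq:goal}
\Bigl|\sum_{\chi\ne\chi_0}S(\chi)^k\,\overline\chi(\lambda)\Bigr|<2^{-k}\qquad\text{for all }\lambda\in\F_p^\ast.
\end{equation}
In (ii) we have $\kappa\le1/C$. By \eqref{eq:gauss} and \eqref{eq:M1},
\[
\sum_{\chi\ne\chi_0}\abs{S(\chi)}^5\le\kappa^{1/2}\sum_\chi\abs{S(\chi)}^{9/2}\ll C^{-1/2}.
\]
In (iii), \eqref{eq:M2} bounds the left side of \eqref{eq:goal} by $O(C^{-2})$. In (iv), Proposition~\ref{prop:cubic} bounds it by a constant multiple of
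\[
C^{-2}p^{-1/20}(\log p)^{1/20}+C^{-5/2}.
\]
In each case \eqref{eq:goal} holds once $C$ is sufficiently large.
\end{proof}

\begin{remark}\label{rem:prime}
Primality enters in two places: Lemma~\ref{lem:lewko}, and the nonvanishing of the Wronskian and of the binomial coefficients in Proposition~\ref{prop:subgroup}. If $q$ is a square and $A$ is the subfield of order $\sqrt q$, then $\Pi_k(A)=A$ for every $k$. So Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:moment} both fail over $\F_q$. We do not know whether Theorem~\ref{thm:main}(ii) holds in every finite field.
\end{remark}

\end{document}
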